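# A short proof of the local limit theorem for ψ-mixing Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the local limit theorem of Merlevède, Peligrad and Peligrad for nonstationary ψ-mixing Markov chains. We follow two numbers, the mean and the standard deviation of $E[e^{zS_k}\mid\xi_k]$, from one step to the next. This one recursion gives the decay of the characteristic function, the growth of the variance and the central limit theorem. It needs only that consecutive states have maximal correlation bounded away from 1, and it improves the constant in the hypotheses.

## 1. Introduction

### The theorem

Let $(\xi_k)_{k\ge1}$ be a Markov chain with marginal laws $P_k$ and transition kernels $Q_k(x,A)=P(\xi_k\in A\mid \xi_{k-1}=x)$. Let $X_k$ be a real, centered, square-integrable function of $\xi_k$. Put $S_0=0$ and
$$
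S_n=\sum_{k=1}^nX_k,\qquad \sigma_n^2=ES_n^2,\qquad \tau_n^2=\sum_{k=1}^nEX_k^2,
$$
$$
\varphi_n(t)=Ee^{itS_n},\qquad f_k(t)=Ee^{itX_k},\qquad D_n(t)=\sum_{k=1}^n\bigl(1-|f_k(t)|^2\bigr).
$$
For $\theta>0$ consider the following conditions. The last two become weaker as $\theta$ increases.

**(L)** $\tau_n\to\infty$, and $\sum_{k\le n}E[X_k^2;\,|X_k|\ge\eta\tau_n]=o(\tau_n^2)$ for every $\eta>0$.

**(A$_\theta$)** There are $\delta>0$, $n_0$ and a function $g$ with $e^{-g}$ integrable on $\mathbb R$ such that $\theta D_n(s/\tau_n)>g(s)$ whenever $n>n_0$ and $1\le|s|\le\delta\tau_n$.

**(B$_\theta$)** For every $u\ne0$ there are $c(u)>1$, $n_0(u)$ and an open interval $O_u\ni u$ such that $\theta D_n(t)\ge c(u)\ln\tau_n$ whenever $n>n_0(u)$ and $t\in O_u$.

**Theorem 1** (Merlevède, Peligrad and Peligrad [12, Theorem 1]). *Suppose there are constants $0<a\le1\le b<\infty$ such that, for every $k\ge2$ and $P_{k-1}$-almost every $x$,*
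$$
aP_k\le Q_k(x,\cdot)\le bP_k. \tag{1}
$$
*Assume* (L), (A$_\theta$) *and* (B$_\theta$) *with $\theta=a^4/(8b)$. Then for every continuous $h$ with compact support,*
$$
\lim_{n\to\infty}\ \sup_{u\in\mathbb R}\Bigl|\sqrt{2\pi}\,\sigma_nEh(S_n-u)-e^{-u^2/2\sigma_n^2}\int h(x)\,dx\Bigr|=0. \tag{2}
$$

### Previous proofs

The proof in [12] has four ingredients.

1. A bound on $|\varphi_n|$, from a total variation estimate for products of two Fourier operators.
2. The comparison $\sigma_n\asymp\tau_n$, quoted from Peligrad [16, Proposition 13].
3. The central limit theorem. It is quoted from Peligrad's theorem on interlaced mixing sequences [15], which applies because of a theorem of Bradley [1].
4. Fourier inversion, quoted from Hafouta and Kifer [8].

In [13] the same authors removed the upper bound in (1), by proving $|\varphi_n|\le\exp(-a^4D_n/16)$.

The simplest treatment of ingredient 1 that I know is due to Hafouta, Pathirana and Williams [9]. They split two consecutive kernels using the lower bound in (1), and obtain an exponent of order $a^2D_n$. They too quote the variance comparison from [16]. Their local theorems are stated for bounded summands, and their Gaussian approximation comes from [10], which uses a sequential complex Perron–Frobenius theorem. So the simplest existing route to Theorem 1 known to me is [12] with ingredient 1 taken from [9]. It still rests on [1], [15] and [16], or on comparable results.

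For bounded summands, Dolgopyat and Sarig [3] and the paper [9] also obtain local theorems under weaker non-lattice conditions than (B$_\theta$). We do not reprove those.

### What is new

We prove all four ingredients from scratch, and the first three come from one elementary recursion. Beyond basic integration theory and Fourier inversion, we use only Schwarz's lemma and Lévy's continuity theorem. No central limit theorem is quoted, not even for independent variables. The proof needs no blocking, martingale approximation or spectral theory.

It also gives a stronger theorem, in which (1) is replaced by the following condition.

**(R)** There is $\rho\in[0,1)$ such that $|\operatorname{Cov}(F,G)|\le\rho\sqrt{\operatorname{Var}F\,\operatorname{Var}G}$ for all $k\ge2$ and all real square-integrable $F=F(\xi_{k-1})$ and $G=G(\xi_k)$.

Throughout, we write
$$
\kappa=\frac{1-\rho}{1+\rho}.
$$

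**Theorem 2.** *Assume* (R), (L), (A$_{\kappa/2}$) *and* (B$_{\kappa/2}$). *Then (2) holds for every continuous $h$ with compact support.*

**Theorem 2 implies Theorem 1.** By the lower bound in (1), the measure
$$
\nu=\operatorname{Law}(\xi_{k-1},\xi_k)-aP_{k-1}\otimes P_k
$$
is nonnegative. Its marginals are $(1-a)P_{k-1}$ and $(1-a)P_k$. For centered $F$ and $G$, Cauchy–Schwarz gives
$$
|E[FG]|=\Bigl|\int F(x)G(y)\,d\nu\Bigr|\le(1-a)\sqrt{EF^2\,EG^2}.
$$
So (R) holds with $\rho=1-a$, and then $\kappa/2\ge a/4\ge a^4/(8b)$. ∎

To my knowledge, Theorem 2 and the sharp inequality of Lemma 3 below are new. The variance bounds (7) and central limit theorems under (R) are known [16]; for these only the proofs are at issue. For stationary chains with an $L^2$ spectral gap, local limit theorems are in [5]. In the finite stationary case, Rao [17] bounds characteristic functions by a different method, an expansion over subsets.

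**Borrowed ideas.** The bound $\rho\le1-a$ and the argument just given are due to Bradley; see [12, §3.2]. The quadratic form in Lemma 3 is that of the León–Perron operator, used with real exponentials to prove Hoeffding inequalities in [11] and [4]. Lemma 4 is an elementary version of Nagaev's perturbation method [14]. The weighting device at the end of Section 5 is classical [2, Chapter 10].

## 2. The recursion

Assume (R) from now on. For complex random variables write
$$
\|Z\|=(E|Z|^2)^{1/2},\qquad \operatorname{sd}(Z)=\|Z-EZ\|,\qquad \operatorname{Cov}(Z,Y)=E[Z\bar Y]-EZ\,E\bar Y.
$$
If $Z$ is a square-integrable function of $\xi_1,\dots,\xi_{k-1}$, then
$$
\operatorname{sd}\bigl(E[Z\mid\xi_k]\bigr)\le\rho\,\operatorname{sd}\bigl(E[Z\mid\xi_{k-1}]\bigr). \tag{3}
$$
Indeed, for real $Z$ put $F=E[Z\mid\xi_{k-1}]$ and $G=E[Z\mid\xi_k]$. The Markov property gives $G=E[F\mid\xi_k]$, so $\operatorname{sd}(G)^2=\operatorname{Cov}(F,G)\le\rho\operatorname{sd}(F)\operatorname{sd}(G)$. For complex $Z$, add the variances of the real and imaginary parts.

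Fix $n$, and $z\in\mathbb C$ such that $e^{zX_1},\dots,e^{zX_n}$ are bounded. For $1\le k\le n$ define
$$
W_k=E[e^{zS_{k-1}}\mid\xi_k],\qquad H_k=E[e^{zS_k}\mid\xi_k],\qquad m_k=EH_k=Ee^{zS_k},\qquad v_k=\operatorname{sd}(H_k),
$$
and put $m_0=1$, $v_0=0$. By (3), and because $W_1=1$,
$$
H_k=e^{zX_k}W_k,\qquad EW_k=m_{k-1},\qquad \operatorname{sd}(W_k)\le\rho\,v_{k-1}. \tag{4}
$$
We use (4) twice, first for imaginary $z$ and then for small complex $z$.

## 3. Decay of the characteristic function

**Lemma 3.** *For all $n$ and all real $t$,*
$$
|\varphi_n(t)|^2\le\prod_{k=1}^n\Bigl(1-\kappa\bigl(1-|f_k(t)|^2\bigr)\Bigr).
$$
*In particular, $|\varphi_n(t)|\le e^{-\kappa D_n(t)/2}$.*

The idea is that conditioning shrinks every nonconstant function, while $W_k$ and $e^{itX_k}W_k$ cannot both be nearly constant unless $e^{itX_k}$ is.

*Proof.* Take $z=it$ and set
$$
\Phi_k=|m_k|^2+\rho v_k^2 .
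$$
Since $\|H_k\|=\|W_k\|$, (4) gives $|m_k|^2+v_k^2\le|m_{k-1}|^2+\rho^2v_{k-1}^2$. Equivalently,
$$
\Phi_{k-1}-\Phi_k\ge(1-\rho)\,(v_k^2+\rho v_{k-1}^2). \tag{5}
$$
Let $U=e^{itX_k}$, $f=EU$ and $d=1-|f|^2=\operatorname{sd}(U)^2$. Then
$$
\operatorname{Cov}(H_k,U)=m_{k-1}-\bar fm_k,\qquad \operatorname{Cov}(W_k,\bar U)=m_k-fm_{k-1}.
$$
Eliminating $m_k$ gives $d\,m_{k-1}=\operatorname{Cov}(H_k,U)+\bar f\operatorname{Cov}(W_k,\bar U)$. By Cauchy–Schwarz, used twice,
$$
d\,|m_{k-1}|^2\le\bigl(v_k+\rho|f|v_{k-1}\bigr)^2\le(1+\rho)\bigl(v_k^2+\rho|f|^2v_{k-1}^2\bigr).
$$
Add $d\rho v_{k-1}^2$ to both sides and use $|f|^2+d=1$ to get
$$
d\,\Phi_{k-1}\le(1+\rho)\,(v_k^2+\rho v_{k-1}^2). \tag{6}
$$
By (5) and (6), $\Phi_k\le(1-\kappa d)\Phi_{k-1}$. The lemma follows, since $\Phi_0=1$ and $|\varphi_n(t)|^2\le\Phi_n$. ∎

**The variance.** We have
$$
\kappa\,\tau_n^2\le\sigma_n^2\le\tau_n^2/\kappa. \tag{7}
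$$
For the lower bound, let $t\to0$ in Lemma 3, which then reads
$$
1-\sigma_n^2t^2\le1-\kappa\tau_n^2t^2+o(t^2).
$$
For the upper bound, iterating (3) with $Z=X_j$ gives, for $j\le k$,
$$
|E[X_jX_k]|\le\rho^{k-j}\|X_j\|\,\|X_k\|\le\tfrac12\rho^{k-j}(EX_j^2+EX_k^2).
$$
Sum over all pairs and use $\sum_{l\in\mathbb Z}\rho^{|l|}=1/\kappa$.

## 4. Gaussian approximation

Put
$$
\Delta_n(t)=\bigl|\varphi_n(t)-e^{-\sigma_n^2t^2/2}\bigr|,\qquad \varepsilon=\frac{1-\rho}{5}.
$$

**Lemma 4.** *If $|X_k|\le M$ for all $k\le n$, then*
$$
\Delta_n(t)\le64\,\varepsilon^{-2}M\tau_n^2|t|^3\qquad\text{for }|t|<\varepsilon/(2M).
$$

We only need the crude estimate $\log Ee^{zS_n}=O(\tau_n^2|z|^2)$ in a complex disc. Schwarz's lemma does the rest.

*Proof.* Let $|z|<\varepsilon/(2M)$. Put $Y_k=e^{zX_k}-1$ and $\beta_k=2|z|\,\|X_k\|\le\varepsilon$. Since $EX_k=0$, and $|e^w-1-w|\le|w|^2$ for $|w|\le1$,
$$
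|Y_k|\le\varepsilon,\qquad \|Y_k\|\le\beta_k,\qquad |EY_k|\le\beta_k^2.
$$
By (4), $H_k=W_k+m_{k-1}Y_k+Y_k(W_k-m_{k-1})$. Taking means and standard deviations gives
$$
|m_k-m_{k-1}|\le\beta_k^2|m_{k-1}|+\beta_kv_{k-1},\qquad v_k\le(\rho+\varepsilon)v_{k-1}+\beta_k|m_{k-1}|.
$$
We claim that $m_k\ne0$ and $r_k:=v_k/|m_k|\le1$. This holds for $k=0$. If it holds for $k-1$, then $\lambda_k:=m_k/m_{k-1}$ satisfies
$$
|\lambda_k-1|\le\beta_k^2+\beta_kr_{k-1}\le2\varepsilon<\tfrac12. \tag{8}
$$
So $m_k\neq0$, and since $\rho+\varepsilon=1-4\varepsilon$,
$$
r_k\le\frac{(1-4\varepsilon)r_{k-1}+\beta_k}{1-2\varepsilon}\le(1-2\varepsilon)r_{k-1}+2\beta_k\le1. \tag{9}
$$
This proves the claim.

Let $r$ and $\beta=2|z|\tau_n$ be the Euclidean norms of $(r_1,\dots,r_n)$ and $(\beta_1,\dots,\beta_n)$. As $r_0=0$, (9) gives $r\le(1-2\varepsilon)r+2\beta$, that is, $r\le\beta/\varepsilon$. By (8), the sum of principal logarithms $\Lambda(z)=\sum_{k\le n}\log\lambda_k(z)$ is analytic in our disc, and
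$$
|\Lambda(z)|\le2\sum_{k\le n}|\lambda_k-1|\le2(\beta^2+\beta r)\le16\,\tau_n^2|z|^2/\varepsilon .
$$
Now $\Lambda(0)=0$ and $e^{\Lambda(z)}=Ee^{zS_n}=1+\sigma_n^2z^2/2+O(z^3)$. Hence $\Lambda(z)/z^2$ is analytic in the disc, is bounded by $16\tau_n^2/\varepsilon$, and equals $\sigma_n^2/2$ at $0$. By Schwarz's lemma,
$$
\Bigl|\frac{\Lambda(z)}{z^2}-\frac{\sigma_n^2}{2}\Bigr|\le\frac{32\,\tau_n^2}{\varepsilon}\cdot\frac{2M|z|}{\varepsilon}.
$$
Take $z=it$. Both $\Lambda(it)$ and $-\sigma_n^2t^2/2$ lie in the half-plane $\operatorname{Re}w\le0$, where $e^w$ is 1-Lipschitz. The lemma follows. ∎

**Truncation.** Under (L),
$$
\Delta_n(s/\tau_n)\to0\qquad\text{for every real }s. \tag{10}
$$
To see this, fix $\eta>0$ with $4\eta|s|<\varepsilon$. Let $X_k'$ be $X_k\mathbf 1_{\{|X_k|<\eta\tau_n\}}$ minus its mean, and let $S_n'=\sum_{k\le n}X_k'$. The upper bound in (7), applied to the variables $X_k-X_k'$, together with (L) gives $\|S_n-S_n'\|=o(\tau_n)$.

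Replacing $S_n$ by $S_n'$ changes each of $Ee^{itS_n}$ and $e^{-t^2\|S_n\|^2/2}$ by at most $|t|\,\|S_n-S_n'\|$. At $t=s/\tau_n$ this is $o(1)$. Since $|X_k'|\le2\eta\tau_n$ and $\|X_k'\|\le\|X_k\|$, Lemma 4 applied to the $X_k'$ gives
$$
\limsup_{n\to\infty}\Delta_n(s/\tau_n)\le128\,\varepsilon^{-2}\eta|s|^3.
$$
Letting $\eta\to0$ proves (10).

## 5. Proof of Theorem 2

**Step 1.** With $\delta$ from (A$_{\kappa/2}$), we show that for every $T>\delta$,
$$
\sigma_n\int_{-T}^T\Delta_n(t)\,dt\to0. \tag{11}
$$
By (7), we may replace the factor $\sigma_n$ by $\tau_n$.

The range $|t|\le\delta$ then contributes $\int_{|s|\le\delta\tau_n}\Delta_n(s/\tau_n)\,ds$. By Lemma 3, (A$_{\kappa/2}$) and (7), for large $n$ the integrand is at most
$$
\mathbf 1_{\{|s|<1\}}+e^{-g(s)}+e^{-\kappa s^2/2}.
$$
So this contribution tends to $0$, by (10) and dominated convergence.

The compact set $\{\delta\le|t|\le T\}$ is covered by finitely many of the intervals $O_u$. By Lemma 3, (B$_{\kappa/2}$) and (7), there is $c>1$ such that, uniformly on this set and for large $n$,
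$$
\Delta_n(t)\le\tau_n^{-c}+e^{-\kappa\delta^2\tau_n^2/2}=o(1/\tau_n).
$$
This proves (11).

**Step 2.** Let $(u_n)$ be any real sequence. By compactness of $[0,1]$, it suffices to show that
$$
\sqrt{2\pi}\,\sigma_nEh(S_n-u_n)\to p\int h(x)\,dx \tag{12}
$$
along every subsequence on which $e^{-u_n^2/2\sigma_n^2}$ converges to a limit $p$.

Choose $\ell>0$ so that $h$ is supported in $[-1/\ell,1/\ell]$, and let
$$
\chi(t)=(\ell-|t|)_+,\qquad w(x)=\int\chi(t)e^{itx}\,dt=\frac{2(1-\cos\ell x)}{x^2}.
$$
The function $w$ is bounded, continuous, nonnegative and integrable, and it is positive on the support of $h$. Define finite measures
$$
\mu_n(dx)=\sqrt{2\pi}\,\sigma_n\,w(x)\,P(S_n-u_n\in dx).
$$
For each real $y$,
$$
\begin{aligned}
\int e^{iyx}\mu_n(dx)
&=\sqrt{2\pi}\,\sigma_n\int\chi(t-y)\,e^{-itu_n}\varphi_n(t)\,dt\\
&=\sqrt{2\pi}\int\chi(s/\sigma_n-y)\,e^{-isu_n/\sigma_n}e^{-s^2/2}\,ds+o(1)\\
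&=2\pi\chi(-y)\,e^{-u_n^2/2\sigma_n^2}+o(1).
\end{aligned}
$$
The first equality is Fubini's theorem, and the second follows from (11). The third holds because $\chi$ is Lipschitz and $\sigma_n\to\infty$.

Along the subsequence the limit is $2\pi p\,\chi(-y)$, which equals $p\int e^{iyx}w(x)\,dx$ by Fourier inversion. By Lévy's continuity theorem, $\mu_n$ converges weakly to $p\,w(x)\,dx$. (If $p=0$, the case $y=0$ shows that the total masses tend to $0$.) Integrate the bounded continuous function $h/w$, taken to be $0$ off the support of $h$. This gives (12), and proves Theorems 2 and 1. ∎

## 6. Two remarks

**The constant in Lemma 3 is best possible, even under (1).** Let $\xi_k\in\{\pm1\}$ be the stationary chain that changes sign with probability $(1+\rho)/2$, and let $X_k=\xi_k$. Then (1) holds with $a=1-\rho$ and $b=1+\rho$. Also $E[X_jX_k]=(-\rho)^{|j-k|}$, so $\sigma_n^2/\tau_n^2\to\kappa$. Lemma 3 with a constant $\kappa'>\kappa$ would give $\sigma_n^2\ge\kappa'\tau_n^2$ for all $n$, which is false.

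**Condition (R) is strictly weaker than the lower bound in (1).** A stationary Gaussian autoregression with one-step correlation $\rho\in(0,1)$ satisfies (R), by Gebelein's inequality [6]. It satisfies no uniform Doeblin minorization, because $Q_k(x,A)\to0$ as $|x|\to\infty$ for every bounded set $A$. So Theorem 2 applies to chains outside the scope of [12] and [13]. The maximal correlation coefficient behind (R) goes back to Hirschfeld [7].
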